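\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\sP{\mathcal{P}}
\def\sA{\mathcal{A}}
\def\sB{\mathcal{B}}
\def\sS{\mathcal{S}}
\def\sN{\mathcal{N}}
\def\loc{\mathrm{loc}}
\def\glo{\mathrm{glo}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sign}}
\def\Par{\operatorname{Par}}

\title{Beyond Positivity: Low-Rank Analysis and Minimax Rates for Nonparametric Markov Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional independence is one of the most common assumptions used to make high-dimensional density estimation tractable. For Lipschitz densities that are Markov to a graph on $d$ vertices, the best known rate is governed by the clique number $\omega$ when the density is bounded away from zero. Otherwise it is governed by the graph's resilience, which grows like $\sqrt d$ on a grid. We analyze the problem without positivity, for every H\"older smoothness $\beta>0$. If the chromatic number satisfies $\chi<2+\omega/\beta$, then the minimax $L^1$ rate is exactly $n^{-\beta/(2\beta+\omega)}$, with no logarithmic factor. For Lipschitz densities this covers all perfect graphs and all planar graphs, and on the grid it replaces $n^{-1/\Theta(\sqrt d)}$ by $n^{-1/4}$. The clique number is not the answer in general. Over graphs with $\omega\le w$ and $\chi\le r$, where $2\le w\le r$, the worst-case exponent of $1/\eps$ in the sample complexity is exactly $\max\{2+w/\beta,\,r\}$. In particular, triangle-free graphs can have arbitrarily slow polynomial rates. The proofs extend the low-rank covering method for multi-view models to densities that have low rank only conditionally.
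\end{abstract}

\section{Introduction}
Estimating a Lipschitz density on $[0,1]^d$ to $L^1$ error $\eps$ takes on the order of $\eps^{-(d+2)}$ samples. A natural way to reduce this cost is to assume that the density is a \emph{Markov random field}, meaning that its coordinates obey the conditional independences of an undirected graph. Grids and their powers are standard models of this kind for images.

Two results of Vandermeulen, Tai and Aragam describe what this assumption gives. For arbitrary Lipschitz Markov densities they obtain the rate $\widetilde O(n^{-1/(2+\mathrm{res})})$, where $\mathrm{res}$ is the \emph{resilience} of the graph \cite{vta1}. For densities bounded away from zero they obtain $\widetilde O(n^{-1/(2+\omega)})$, where $\omega$ is the size of the largest clique, and they show that this exponent cannot be improved \cite{vta2}. On a square grid the resilience has order $\sqrt d$, while $\omega=2$. The second result rests on the Hammersley--Clifford factorization, which can fail once the density has zeros \cite{moussouris}. This leaves a basic question open: what is the rate under the Markov assumption alone, and does the clique number still determine it?

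We approach this question through the idea that Vandermeulen and Ledent used for multi-view models \cite{vl}. A discretized density of low rank is determined by a few one-dimensional pieces. The model therefore has a small cover, and a minimum distance rule can select from that cover. A Markov density need not have low rank, but many of its slices have rank one. We show that this is enough to recover most of the density from a small set of its values.

The estimators in this paper establish statistical limits. We make no claim that they can be computed efficiently.

\subsection{Density Models}
Let $G$ be a graph on $[d]=\{1,\dots,d\}$ and let $N(i)$ be the set of neighbors of $i$. A random vector $X$ is \emph{globally Markov} to $G$ if $X_A$ and $X_B$ are independent given $X_D$ whenever $D$ separates $A$ from $B$. It is \emph{locally Markov} if each $X_i$ is independent of the remaining coordinates given $X_{N(i)}$. The global property implies the local one, and the two coincide for positive densities \cite{lauritzen}.

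The local property is a rank constraint. It says that for every $i$ the density can be written as
\begin{equation}\label{eqn:rankone}
 p(x)=a_i\big(x_i,x_{N(i)}\big)\,c_i(x_{-i}),\qquad a_i,c_i\ge0,
\end{equation}
where $x_{-i}$ omits the $i$th coordinate. Our upper bounds use only \eqref{eqn:rankone}.

Our lower bounds use \emph{multi-view models}, which are mixtures of product densities. We index the components by the words of a code $W$,
\begin{equation}\label{eqn:mv}
 p(x)=\sum_{w\in W}\alpha_w\,\psi_{1,w_1}(x_1)\cdots\psi_{d,w_d}(x_d),
\end{equation}
and give different letters disjoint supports. For suitable codes, \eqref{eqn:mv} is Markov for every choice of the weights.

\subsection{Overview of Results}
We introduce a graph parameter $g(G)$, defined through storage codes, that lies between the clique number $\omega$ and the chromatic number $\chi$. Our main upper bound is that, for $\beta$-H\"older Markov densities,
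\[
 O\big(\eps^{-2-\omega/\beta}\big)+\eps^{-g(G)-o(1)}
\]
samples suffice for error $\eps$. The first term is the cost of estimating a density on a single clique. When it dominates we obtain the exact minimax rate. Table~\ref{tab} gives examples.

\begin{table}[ht]
\centering
\caption{$L^1$ rates for Lipschitz Markov densities, with no positivity assumption.}\label{tab}
\begin{tabular}{lll}
\toprule
Graph & Upper bound from \cite{vta1} & Minimax rate\\
\midrule
Square grid & $n^{-1/\Theta(\sqrt d)}$ & $n^{-1/4}$\\
$t$th power of the grid with diagonals, $t$ fixed & $n^{-1/\Theta(\sqrt d)}$ & $n^{-1/(2+(t+1)^2)}$\\
Planar graphs & $n^{-1/O(\sqrt d)}$ & $n^{-1/(2+\omega)}$, $\omega\le4$\\
Complete bipartite graph $K_{m,m}$ & $\widetilde O(n^{-1/(m+3)})$ & $n^{-1/4}$\\
\bottomrule
\end{tabular}
\end{table}

The second term cannot be removed. We construct triangle-free $r$-colorable graphs whose globally Markov densities need nearly $\eps^{-r}$ samples. This determines the best exponent that can be guaranteed from bounds on $\omega$ and $\chi$. For the local property we also determine the exponent of every graph without isolated vertices to within a factor $1+\beta$. Finally, we give a finite-sample bound that is polynomial in $d$ when $\chi$ is bounded.

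\subsection{Previous Work}
The closest results are those of \cite{vta1,vta2} described above. The rate $n^{-1/4}$ for trees and forests was studied in \cite{liu,gkw}. Trees, and chordal graphs in general, factorize without positivity \cite{lauritzen}. This does not help with grids, because triangulating a grid creates a clique of size at least $\sqrt d$. Work on neural estimators obtains clique-size rates by assuming a factorization into smooth clique functions \cite{kwon,dai}. Markov fields with zeros that do not factorize go back to Moussouris \cite{moussouris}, and the quadratic equations that define them are studied in \cite{gms}.

Several ideas in our upper bound come from elsewhere. Covering a low-rank model and selecting from the cover is the method of \cite{vl}, which builds on Yatracos \cite{yatracos}. Replacing coordinates by those of a reference point is the classical proof of the Hammersley--Clifford theorem \cite{besag}. Recovering a low-rank array from fibers through large entries is the principle of skeleton approximation \cite{gtz,bddg}. With zeros there may be no usable common reference point, and our main task is to bound how many are needed.

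Storage codes on graphs were introduced in \cite{mazumdar,sd}. They are equivalent to the guessing games of Riis \cite{riis} and are closely tied to index coding \cite{ak}. Triangle-free graphs with storage codes of rate near one are known \cite{cpr,gh,bsy,hx}, and the first step of our construction is a variant of the polynomial construction of Golovnev and Haviv \cite{gh}. Such codes yield only the local Markov property. For the global property we need every nonzero codeword to have connected support. Related connectivity conditions appear in \cite{hls,alon}. We do not know of an earlier high-rate construction with this property on triangle-free graphs.

\section{Theoretical Results}
This section states the results. The proofs are in the appendix.

\subsection{Notation}
Fix $\beta>0$ and $L\ge2$, and let $\ell=\lceil\beta\rceil$. The \emph{H\"older ball} consists of the functions on $[0,1]^d$ whose partial derivatives of order $0,\dots,\ell-1$ are bounded by $L$, and whose partial derivatives of order $\ell-1$ are H\"older continuous with exponent $\beta-\ell+1$ and constant $L$.\footnote{An $L$-Lipschitz density on the cube is bounded by $1+L\sqrt d$. So the class of \cite{vta1} lies in a H\"older ball with $\beta=1$.} Let $\sP_G^\glo\subset\sP_G^\loc$ be the densities in this ball that are globally and locally Markov to $G$, respectively. The minimax risk of a class $\sP$ is
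\[
 R_n(\sP)=\inf_{V_n}\sup_{p\in\sP}\E\|V_n-p\|_1,
\]
where $V_n$ is a function of $n$ independent samples from $p$. We define the \emph{sample exponent}
\[
 \sigma^\glo(G)=\inf\big\{s>0:\ R_n(\sP_G^\glo)=O(n^{-1/s})\text{ for every }L\big\},
\]
and define $\sigma^\loc(G)$ in the same way. We write $\omega$, $\chi_f$ and $\chi$ for the clique number, fractional chromatic number and chromatic number of $G$.

A \emph{storage code} on $G$ is a nonempty set $W\subset[q_1]\times\dots\times[q_d]$ such that, for every $i$, two words that agree on $N(i)$ also agree at $i$. With $Q=q_1\cdots q_d$, let
\begin{equation}\label{eqn:g}
 g(G)=\sup\frac{\log Q}{\log(Q/|W|)},
\end{equation}
where the supremum is over all alphabet sizes with $Q>1$ and all storage codes. Lemma~\ref{lem:g} shows that $\omega\le g(G)\le\chi_f\le\chi$.

A \emph{Markov tensor} is a function $T:[b]^d\to[0,\infty)$ that has the form \eqref{eqn:rankone} for every $i$. A \emph{clique slice} is a subset of $[b]^d$ obtained by fixing all coordinates outside a nonempty clique.

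\subsection{Estimator Theoretical Results}
We first fix the graph and find the rate in $n$. We then give a bound that is explicit in $d$.

\paragraph{Main Technical Tools}
The following proposition takes the place of the Hammersley--Clifford theorem. A Markov tensor has a small \emph{skeleton} $Z$ whose values control it outside an exceptional set $E$.

\begin{prop}\label{prop:skeleton}
Let $0<\gamma\le1$ and $g=g(G)$. There is a constant $C=C(d,\gamma)$ such that for every $b$, every $0<v\le1$ and every Markov tensor $T$ on $[b]^d$ there are sets $Z,E\subset[b]^d$ with the following properties.
\begin{enumerate}
\item $|E|\le vb^d$ and $|Z|\le Cv^{1-g-\gamma}b^\omega$. Moreover $Z$ is covered by at most $Cv^{-g-\gamma}$ clique slices.
\item Every Markov tensor $T'$ satisfies $T'(x)\ge T(x)-C\max_Z|T-T'|$ for all $x\notin E$.
\end{enumerate}
\end{prop}

Rounding the values on $Z$ gives a cover of the model. A single cover of this kind loses too much, because the skeleton grows as $v$ shrinks. We therefore use many covers, pairing coarser grids with smaller exceptional sets, and combine them in one minimum distance estimator.

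\subsubsection{Asymptotic Error Control}
Our main upper bound does not require the target density to belong to the model.

\begin{thm}\label{thm:upper}
Let $s\ge2+\omega/\beta$ and $s>g(G)$. There are an estimator $V_n\in\sP_G^\loc$ and a constant $C=C(G,\beta,L,s)$ such that, for every $n$ and every density $p$ on $[0,1]^d$,
\[
 \E\|V_n-p\|_1\le3\inf_{f\in\sP_G^\loc}\|p-f\|_1+Cn^{-1/s}.
\]
\end{thm}

When $s=2+\omega/\beta$ is allowed, this matches the lower bound from a single clique.

\begin{cor}\label{cor:exact}
Suppose that $g(G)<2+\omega/\beta$, as is the case when $\chi_f<2+\omega/\beta$. Then
\[
 R_n(\sP_G^\glo)\asymp R_n(\sP_G^\loc)\asymp n^{-\beta/(2\beta+\omega)}.
\]
One estimator, which does not know $G$, attains this rate for all such graphs on $[d]$.
\end{cor}

The hypothesis holds for bipartite graphs at every smoothness. For $\beta\le1$ it holds whenever $\chi\le\omega+1$. This includes perfect graphs, planar graphs (by the four color theorem and Gr\"otzsch's theorem) and line graphs of simple graphs (by Vizing's theorem). It also includes the $t$th power of the grid with diagonals, as coloring by residues modulo $t+1$ shows.

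The next theorem shows that some hypothesis of this kind is necessary.

\begin{thm}\label{thm:worst}
For all $\beta>0$ and all integers $2\le w\le r$,
\[
 \sup_{G:\ \omega\le w,\ \chi\le r}\sigma^\glo(G)=\sup_{G:\ \omega\le w,\ \chi\le r}\sigma^\loc(G)=\max\Big\{2+\frac w\beta,\ r\Big\}.
\]
In particular, $\sigma^\glo$ is unbounded on triangle-free graphs.
\end{thm}

For the local property, $g(G)$ also gives a lower bound for each individual graph. Let $mG$ denote $m$ disjoint copies of $G$.

\begin{thm}\label{thm:each}
If $G$ has no isolated vertex, then
\[
 \max\Big\{2+\frac\omega\beta,\ \frac{g(G)+\beta}{1+\beta}\Big\}\le\sigma^\loc(G)\le\max\Big\{2+\frac\omega\beta,\ g(G)\Big\}=\lim_{m\to\infty}\sigma^\loc(mG).
\]
\end{thm}

\subsubsection{Finite-Sample Bounds}
The constant in Theorem~\ref{thm:upper} grows quickly with $d$. At the price of a larger exponent of $1/\eps$, the dependence on $d$ can be made polynomial.

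\begin{thm}\label{thm:finite}
Let $\beta=1$, $r\in[d]$ and $0<\eps<1$. Let $\sP$ be the union of the classes $\sP_G^\loc$ over all $r$-colorable graphs on $[d]$. There are an absolute constant $C$ and an estimator $V_n\in\sP$ such that, if
\[
 n\ge C\,(2d)^{(r+1)^2}\,\frac{L^{2r}}{\eps^{2r+2}}\,\log\frac{2dL}{\eps},
\]
then every density $p$ satisfies $\E\|V_n-p\|_1\le3\inf_{f\in\sP}\|p-f\|_1+22\eps$.
\end{thm}

For the square grid this is $\widetilde O(d^9L^4\eps^{-6})$ samples. The bound of \cite{vta1} for the same graph is exponential in $\sqrt d$.

\subsection{Discussion}
The two terms in Theorem~\ref{thm:worst} come from two tasks. One is to learn smooth functions on cliques, which becomes easier as $\beta$ grows. The other is to learn how mass is shared among pieces of the support that the Markov property does not relate to each other. The second task is absent for positive densities, and its worst-case exponent does not improve with smoothness.

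At higher smoothness the second task can dominate even on perfect graphs. Take the complete $r$-partite graph with $r\ge2$ parts of size $m$. Any $m+1$ or more vertices induce a connected subgraph, so Lemma~\ref{lem:code} applies to a Reed--Solomon code of distance $m+1$ and gives $\sigma^\glo\ge(rm+\beta)/(m+\beta)$. For $\beta=2$, $r=5$ and $m\ge15$ this exceeds the clique exponent $9/2$.

Our results do not give the exact exponent of each individual graph with $g(G)>2+\omega/\beta$. When $g(G)=2+\omega/\beta$ they give the rate only up to a factor $n^{o(1)}$. The lower bounds from codes also require $L$ to be large in terms of $d$ and $\beta$.

\section{Conclusion}
For Lipschitz densities on grids, planar graphs and perfect graphs, the Markov assumption alone gives the rate of a single clique. For general graphs it does not, and the chromatic number gives the exact worst-case price of allowing zeros. Both conclusions come from low-rank structure: rank-one slices give the covers, and multi-view mixtures give the hard instances. Whether efficient algorithms can attain these rates remains open.

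\appendix
\section*{Appendix Overview}
Section~\ref{app:basics} collects standard tools and four elementary lemmas. Section~\ref{app:asy} proves Proposition~\ref{prop:skeleton} and the results of Section 2.2.1, with upper bounds first and lower bounds second. Section~\ref{app:finite} proves Theorem~\ref{thm:finite} and depends only on Section~\ref{app:basics}.

\section{Theoretical Basics}\label{app:basics}
\subsection{Notation}
We write $\mu$ for the uniform probability measure on $[b]^d$, $S^c$ for the complement of $S\subset[b]^d$, and $g$ for $g(G)$. A maximum over the empty set is zero. For nonnegative tensors $T,T'$ and a point with $T(x)>0$, define
\[
 e(x)=\min\Big\{1,\Big|\log\frac{T'(x)}{T(x)}\Big|\Big\},\qquad\phi(x)=T(x)e(x),
\]
with $e(x)=1$ if $T'(x)=0$. Where $T(x)=0$ we set $\phi(x)=0$.

\subsection{Preliminary Results}
We use the following standard facts.

\begin{description}
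\item[Selection] \cite[Theorem 6.3, with Hoeffding's inequality]{dl}. Given densities $f_1,\dots,f_M$, there is an estimator $V_n$ taking values among them such that every $p$ satisfies
\[
 \E\|V_n-p\|_1\le3\min_j\|f_j-p\|_1+4\sqrt{\log(2M^2)/(2n)}.
\]
\item[Maximal inequality] \cite[Lemma 19.33]{vdv}. If $X_1,\dots,X_n$ are i.i.d., $|h_j|\le2$ and $\E h_j(X_1)^2\le\nu$ for $j\in[M]$, then for an absolute constant $C$,
\[
 \E\max_j\Big|\frac1n\sum_ih_j(X_i)-\E h_j(X_1)\Big|\le C\Big(\sqrt{\frac{\nu\log(2M)}n}+\frac{\log(2M)}n\Big).
\]
\item[H\"older entropy] \cite{kt}. For $0<\eta\le1$, the H\"older ball on $[0,1]^k$ has an $\eta$-net in the supremum norm with at most $\exp(C\eta^{-k/\beta})$ elements, where $C=C(k,\beta,L)$.
\end{description}

We also need four short lemmas. The last is a form of Assouad's lemma.

\begin{lem}\label{lem:g}
We have $\omega\le g\le\chi_f$. In particular, $1\le g\le d$.
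\end{lem}

\begin{lem}\label{lem:list}
Let $q_1,\dots,q_d$ be positive integers with product $Q$. For each $i$ and each value of $x_{N(i)}$, let $\mathcal L_i(x_{N(i)})\subset[b]$ have at most $b/q_i$ elements. If every $x\in A\subset[b]^d$ satisfies $x_i\in\mathcal L_i(x_{N(i)})$ for all $i$, then $\mu(A)\le\exp(d)\,Q^{-1/g}$.
\end{lem}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] The values of a continuous locally Markov density on a product grid form a Markov tensor.
\item[(b)] For nonnegative tensors $T,T'$ we have $T-T'\le\phi\le2|T-T'|$.
\item[(c)] Suppose that $T(x)\prod_jT(y_j)=\prod_kT(z_k)>0$, and that $T'(x)\prod_jT'(y_j)=\prod_kT'(z_k)$. Then $e(x)\le\sum_je(y_j)+\sum_ke(z_k)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:assouad}
Let $f_0$ be a density and let $h_1,\dots,h_M$ have disjoint supports. Suppose that $\int h_j=0$, $|h_j|\le f_0$, $\|h_j\|_1=a$ and $\int h_j^2/f_0\le1/(4n)$ for all $j$. If $\sP$ contains all the densities $f_0+\sum_j\pm h_j$, then $R_n(\sP)\ge Ma/4$.
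\end{lem}

\subsection{Theoretical Basics Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:g}]
Take binary alphabets on a largest clique and one-letter alphabets elsewhere. A single parity check on the clique defines a storage code with ratio $\omega$ in \eqref{eqn:g}.

If $I$ is an independent set, a word of a storage code is determined by its letters outside $I$. Hence $\sum_{i\in I}\log q_i\le\log(Q/|W|)$. Summing this with the weights of an optimal fractional coloring gives $\log Q\le\chi_f\log(Q/|W|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Choose independent uniformly random maps $\xi_i:[q_i]\to[b]$ and write $\xi(w)=(\xi_i(w_i))_i$. Let $W$ consist of the words $w$ such that $\xi(w)\in A$ and, for each $i$, $w_i$ is the only letter that $\xi_i$ sends into $\mathcal L_i(\xi(w)_{N(i)})$. This set is empty or a storage code, so $|W|/Q\le Q^{-1/g}$. On the other hand, each word belongs to $W$ with probability at least $\mu(A)\prod_i(1-1/q_i)^{q_i-1}\ge\mu(A)\exp(-d)$.
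\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Fix $x_{N(i)}$ and view the density as a matrix with rows indexed by $x_i$ and columns by the remaining coordinates. Conditional independence makes its $2\times2$ minors vanish for almost all arguments. By continuity they vanish for all arguments. A nonnegative matrix of rank at most one has nonnegative factors.

(b) For $u\ge0$ we have $1-u\le\min\{1,|\log u|\}\le2|1-u|$. Apply this with $u=T'(x)/T(x)$. The case $T(x)=0$ is trivial.

(c) We may assume the right side is less than one. Then $T'$ is positive at every $y_j$ and $z_k$, and hence at $x$. Take logarithms of the two identities and subtract.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assouad}]
If $f,f'$ differ only in the $j$th sign, then $\int(\sqrt f-\sqrt{f'})^2\le2\int h_j^2/f_0\le1/(2n)$. The laws of the two samples are therefore within $1/\sqrt2$ in total variation. On the support of $h_j$, the $L^1$ distances from any estimate to $f$ and $f'$ add up to at least $2a$. With uniformly random signs, the expected error on that support is thus at least $a(1-1/\sqrt2)\ge a/4$. Sum over $j$.
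\end{proof}

\section{Asymptotic Theoretical Results}\label{app:asy}
\subsection{Skeletons of Markov Tensors}
Fix a Markov tensor $T$ with factors $a_i$ as in \eqref{eqn:rankone}. For each $i$ and each value of $x_{N(i)}$, order $[b]$ so that $a_i(\cdot,x_{N(i)})$ is nonincreasing. Let $\rho_i(x)\in[b]$ be the position of $x_i$ in this order. It depends only on $x_i$ and $x_{N(i)}$. The \emph{type} of $x$ is the unique vector $(q_1,\dots,q_d)$ with $q_i\in\{1,2,4,\dots\}$ such that
\[
 m_i/2<\rho_i(x)\le m_i,\qquad\text{where }m_i=b/q_i.
\]

Let $i,k$ be distinct and nonadjacent. Write $x^y$ for $x$ with $x_i$ replaced by $y$, $x^z$ for $x$ with $x_k$ replaced by $z$, and $x^{yz}$ for both replacements. We call $(y,z)$ an \emph{$(i,k)$-square at $x$} if $\rho_i(x^y)\le\rho_i(x)$ and $\rho_k(x^z)\le\rho_k(x)$. The square \emph{lands in} a set if $x^y$, $x^z$ and $x^{yz}$ all belong to that set.

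Since $\rho_i$ does not depend on coordinate $k$, the value of $T$ at each of these three points is at least $T(x)$. Every Markov tensor $T'$, including $T$, satisfies $T'(x)T'(x^{yz})=T'(x^y)T'(x^z)$. Lemma~\ref{lem:basic}(c) therefore gives
\begin{equation}\label{eqn:square}
 \phi(x)\le\phi(x^y)+\phi(x^z)+\phi(x^{yz})
\end{equation}
for every square and every Markov tensor $T'$.

In what follows, $S$ is the set of points that are not yet controlled. The next lemma says that most points of $S$ have many squares whose corners either keep the same type or are already controlled.

\begin{lem}\label{lem:squares}
Let $0<\theta\le1/4$ and $\lambda=\theta^9/4$. Let $A\subset S\subset[b]^d$, where all points of $A$ have the same type, and let $i,k$ be distinct and nonadjacent. All but at most $10\theta|S|$ points of $A$ have at least $\lambda m_im_k$ $(i,k)$-squares that land in $A\cup S^c$.
\end{lem}

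\begin{proof}[Proof of Lemma~\ref{lem:squares}]
Call $x\in A$ \emph{$i$-poor} if fewer than $\theta m_i$ values $y$ satisfy both $\rho_i(x^y)\le\rho_i(x)$ and $x^y\in A\cup S^c$. Consider a line in direction $i$ that contains an $i$-poor point, and let $x$ be the one with the largest $\rho_i$. Every $i$-poor point on the line is among the points counted for $x$, so there are fewer than $\theta m_i$ of them. Since $\rho_i(x)>m_i/2$, the line contains at least $m_i/2-\theta m_i\ge m_i/4$ points of $S$. Summing over lines shows that at most $4\theta|S|$ points are $i$-poor. The same holds for $k$.

Put $m=m_im_k$. Let $\sB$ be the set of points of $A$ that are neither $i$-poor nor $k$-poor but have fewer than $\lambda m$ squares landing in $A\cup S^c$. Let $\Pi$ be a plane in directions $i,k$ that contains a point $x\in\sB$. At least $\theta^2m$ squares at $x$ have $x^y,x^z\in A\cup S^c$, and fewer than $\lambda m$ of them also have $x^{yz}\in A\cup S^c$. Thus
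\[
 |S\cap\Pi|\ge\theta^2m/2.
\]

In the coordinates $(\rho_i,\rho_k)$, the set $\sB\cap\Pi$ lies in a grid with at most $m_i$ rows and $m_k$ columns. Count the ordered choices of two rows and two columns, repetitions allowed, whose four intersections lie in $\sB$. Two applications of the Cauchy--Schwarz inequality show that there are at least $|\sB\cap\Pi|^4/m^2$. Each choice gives a square landing in $A$ at the corner where both coordinates are largest, and at most four choices give the same corner and square. So there are at most $4\lambda m|\sB\cap\Pi|$ choices. It follows that
\[
 |\sB\cap\Pi|\le(4\lambda)^{1/3}m=\theta^3m\le2\theta|S\cap\Pi|.
\]
Summing over planes gives $|\sB|\le2\theta|S|$.
\end{proof}

We now use random reference values to bring most of $S$ under control.

\begin{lem}\label{lem:round}
Let $0<\gamma\le1$. There are $v_0>0$ and $C$, depending only on $d$ and $\gamma$, with the following property. Let $0<v\le v_0$, $\theta=v^{\gamma/(12d)}$ and $\mu(S)>v$. Then there are $S'\subset S$ with $\mu(S')\le\sqrt\theta\,\mu(S)$, and a set $Z_S$ of at most $Cv^{1-g-\gamma}b^\omega$ points covered by at most $Cv^{-g-\gamma}$ clique slices, such that for every Markov tensor $T'$,
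\[
 \max_{S\setminus S'}\phi\le3^d\max_{Z_S\cup S^c}\phi.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The set $S'$ consists of the points discarded below. We take $v_0$ small enough that $\theta\le1/4$.

\emph{Types.} Discard the points with some $q_i>v^{-2}$. Their measure is at most $dv^2\le d\theta\mu(S)$. At most $M=(1+2\log_2(1/v))^d$ types remain. Discard each type whose points in $S$ have measure less than $\theta\mu(S)$.

Fix a remaining type, let $A$ be its set of points in $S$, and put $Q=\prod_iq_i$. Apply Lemma~\ref{lem:list}, with $\mathcal L_i$ the first $\lfloor m_i\rfloor$ values in the order that defines $\rho_i$. Since $\mu(A)\ge\theta v$ and $1\le g\le d$, we get
\begin{equation}\label{eqn:Q}
 Q\le\exp(d^2)\,\theta^{-d}v^{-g},\qquad\mu(A)\,Q\le\exp(d^2)\,\theta^{-d}v^{1-g}.
\end{equation}

Let $A_0=A$. Let $A_{l+1}$ be the set of points of $A_l$ that have, for every nonadjacent pair $i\ne k$, at least $\lambda m_im_k$ $(i,k)$-squares landing in $A_l\cup S^c$. By Lemma~\ref{lem:squares}, $\mu(A\setminus A_d)\le10d^3\theta\mu(S)$. Discard $A\setminus A_d$.

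\emph{Reference values.} Put $K=\lceil(2/\lambda)\log(1/\theta)\rceil$. For $i,l\in[d]$, let $Y_i^l\subset[b]$ be the set of values of $Kq_i$ uniform draws, with all draws independent. Let $Y_i=\bigcup_lY_i^l$.

Consider a fixed family of at least $\lambda m_im_k$ $(i,k)$-squares at a point of $A$. At least $\lambda m_i/2$ values $y$ have at least $\lambda m_k/2$ partners $z$ in the family. The set $Y_i^l$ misses all such $y$ with probability at most $\exp(-K\lambda/2)\le\theta$. Given such a $y$, the same bound applies to $Y_k^l$ missing all its partners. So $Y_i^l\times Y_k^l$ meets the family with probability at least $1-2\theta$.

\emph{Reduction to cliques.} For each $x\in A_d$ we grow a ternary tree. A node at depth $l$ is a pair $(u,F)$ such that
\[
 u\in A_{d-l}\cup S^c,\qquad F\subset[d],\qquad|F|\le d-l,\qquad u_i\in Y_i\text{ for }i\notin F.
\]
The root is $(x,[d])$. A node is a leaf if $u\in S^c$, or if $F$ is a clique or empty. Otherwise choose nonadjacent $i\ne k$ in $F$, and then an $(i,k)$-square $(y,z)\in Y_i^{l+1}\times Y_k^{l+1}$ at $u$ that lands in $A_{d-l-1}\cup S^c$. Both choices follow a fixed rule. The children are
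\[
 (u^y,F\setminus\{i\}),\qquad(u^z,F\setminus\{k\}),\qquad(u^{yz},F\setminus\{i,k\}).
\]
If some node has no such square, we say that $x$ \emph{fails}. The nodes at depth $l$ are independent of the sets $Y_i^{l+1}$, and the tree has fewer than $3^d$ internal nodes. So $x$ fails with probability at most $2\cdot3^d\theta$.

Let $Z_A$ be the set of $u\in A$ for which some nonempty clique $D$ has $u_i\in Y_i$ for all $i\notin D$. If $x$ does not fail, every leaf lies in $Z_A\cup S^c$. Then \eqref{eqn:square} gives $\phi(x)\le3^d\max_{Z_A\cup S^c}\phi$ for every $T'$.

\emph{Counting.} The set $Z_A$ is covered by at most $(2dK)^dQ$ clique slices, and
\[
 \E|Z_A|\le|A|\sum_D\prod_{i\notin D}\frac{dKq_i}b\le(2dK)^d\mu(A)\,Q\,b^\omega.
\]
By Markov's inequality we can fix the draws so that $|Z_A|$ is at most three times this bound and the failing points have measure at most $6\cdot3^d\theta\mu(S)$. Discard those points. Let $Z_S$ be the union of the sets $Z_A$ over the remaining types.

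The discarded measure is at most $C_dM\theta\mu(S)$ for a constant $C_d$. The number $M$ is polylogarithmic in $1/v$, while $\theta$ is a fixed power of $v$. For small $v_0$ we therefore have $C_dM\theta\le\sqrt\theta$, $M\le\theta^{-1}$ and $K\le\theta^{-10}$. The bounds on $Z_S$ now follow from \eqref{eqn:Q} and $MK^d\theta^{-d}\le\theta^{-12d}=v^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
By enlarging $C$ we may assume $v\le v_0$. Start with $S_0=[b]^d$. As long as $\mu(S_t)>v$, apply Lemma~\ref{lem:round} and set $S_{t+1}=S_t'$. The process stops after $t_*\le\lceil24d/\gamma\rceil$ rounds. Let $E=S_{t_*}$ and $Z=\bigcup_{t<t_*}Z_{S_t}$. These sets satisfy the first property and do not depend on $T'$. Induction gives $\max_{S_t^c}\phi\le3^{dt}\max_Z\phi$. The second property follows from Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Covering the Model}
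In this subsection and the next, constants may depend on $G,\beta,L,\gamma$ and $s$, but not on $b$, $v$ or $n$.

\begin{lem}\label{lem:cover}
Let $0<\gamma\le1$. For every positive integer $b$ and every $0<v\le1$, the class $\sP_G^\loc$ has a partition into at most $\exp(Cv^{1-g-\gamma}b^\omega)$ cells with the following property. Any two densities in one cell differ by at most $Cb^{-\beta}$ outside a set of volume at most $Cv$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $B=\ell b$ and identify $[B]^d$ with the grid $\{(j-1/2)/B:j\in[B]\}^d$. Each $f\in\sP_G^\loc$ restricts to a Markov tensor on this grid. Apply Proposition~\ref{prop:skeleton} with $\gamma/2$ to obtain $Z_f$ and $E_f$. The \emph{label} of $f$ consists of $Z_f$ and the integers $\lfloor b^\beta f(z)\rfloor$ for $z\in Z_f$. A cell is a set of densities with the same label.

Let $f,f'$ have the same label. Applying the proposition in both directions gives $|f-f'|\le Cb^{-\beta}$ at all grid points outside $E_f\cup E_{f'}$. Divide the cube into $b^d$ bins of side $1/b$, each containing $\ell^d$ grid points. The bins that meet $E_f\cup E_{f'}$ have total volume at most $2\ell^dv$. On any other bin, $f-f'$ is within $Cb^{-\beta}$ of a Taylor polynomial of degree at most $\ell-1$. That polynomial is $O(b^{-\beta})$ at the grid points of the bin, and hence on the whole bin by tensor product Lagrange interpolation. This proves the stated property.

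It remains to count labels. For $M=Cv^{-g-\gamma/2}B^\omega$, each $Z_f$ has at most $vM$ points and is covered by at most $M/B^\omega$ clique slices. It suffices to bound the logarithm of the number of labels by $CvM(1+\log(1/v))$.

If $v\le b^{-1/2}$, list the points and their values. There are at most $(1+B^d(Lb^\beta+1))^{vM}$ lists, and $\log b\le2\log(1/v)$.

If $v>b^{-1/2}$, describe a label in four steps. The cost of a step is the logarithm of its number of options.
\begin{enumerate}
\item Choose the slices. This costs at most $(M/B^\omega)\,d\log(B+1)\le CMb^{-1/2}\le CvM$.
\item Choose at most $vM$ of their at most $M$ points. There are at most $v^{-vM}(1+v)^M$ options, so this costs at most $vM(1+\log(1/v))$.
\item On each slice, $f$ is the restriction of a H\"older function of at most $\omega$ variables. Choose an approximation to it from a net of accuracy $(vb)^{-\beta}\le1$. This costs at most $C(vb)^\omega\le Cvb^\omega$ per slice, and $CvM$ in total.
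\item Each integer $\lfloor b^\beta f(z)\rfloor$ now has at most $2v^{-\beta}+2$ possible values. Choosing them costs at most $CvM(1+\log(1/v))$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Estimator}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $0<\kappa<1/2$ with $g+2\kappa<s$. Put $\eps=n^{-1/s}$ and $J=\lceil\log_2(1/\eps)\rceil$. For $0\le j\le J$, take the partition of Lemma~\ref{lem:cover} with $\gamma=\kappa$ and
\[
 b_j=\big\lceil(2^j\eps)^{-1/\beta}\big\rceil,\qquad v_j=2^{-j}(j+1)^{-2}.
\]
We have $2^j\eps\le2$, $\omega/\beta\le s-2$ and $g+\kappa<s-\kappa$. So the logarithm $H_j$ of the number of cells satisfies
\begin{equation}\label{eqn:Hj}
 H_j\le C\,2^{j(s-1-\kappa)}(2^j\eps)^{2-s}=C\,n\eps^2\,2^{j(1-\kappa)}.
\end{equation}
Fix a representative of every cell.

\emph{Test functions.} For $f,f'\in\sP_G^\loc$ let $u=f-f'$, and let $u_j$ be the difference of the representatives of their cells at level $j$. There is a constant $C_0\ge L$ such that
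\[
 |u-u_j|\le\delta_j:=C_02^j\eps
\]
outside a set $E_j$ of volume at most $C_0v_j$. Define $\tau_{-1}=0$ and
\[
 \tau_j(x)=\begin{cases}\sgn u_j(x)&\text{if }|u_j(x)|>3\delta_j,\\ \tau_{j-1}(x)&\text{otherwise.}\end{cases}
\]
Let $\sS$ be the finite set of all functions $\tau_J$ obtained from pairs $f,f'$.

Suppose that $|u(x)|>4\delta_j$ and $x\notin\bigcup_{i\ge j}E_i$. Then $\tau_j(x)=\sgn u(x)$, and any later update has the same sign. The union has volume at most $2C_0v_j$. Also $|u|\le L\le\delta_J$. Split the cube into the set where $|u|\le4\delta_0$ and the sets where $4\delta_j<|u|\le8\delta_j$. This gives
\[
 \|u\|_1-\int\tau_Ju\le8\delta_0+\sum_{j=0}^J16\delta_j\cdot2C_0v_j\le C\eps.
\]
Hence for all $f,f'\in\sP_G^\loc$,
\begin{equation}\label{eqn:norming}
 \|f-f'\|_1\le\max_{\tau\in\sS}\Big|\int\tau(f-f')\Big|+C\eps.
\end{equation}

\emph{Uniform deviations.} For $j\ge1$ we claim that $\tau_j=\tau_{j-1}$ outside $E_j\cup E_{j-1}$. Indeed, there $|u_j-u_{j-1}|\le3\delta_j/2$. So if $|u_j|>3\delta_j$, then $u_{j-1}$ has the same sign and $|u_{j-1}|>3\delta_{j-1}$.

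Thus for every $j\ge0$ the increment $\tau_j-\tau_{j-1}$ is bounded by 2 and vanishes outside a set of volume at most $C2^{-j}$. Densities in $\sP_G^\loc$ are bounded by $L$, so under any of them the increment has second moment at most $C2^{-j}$. The increment is determined by the cells of $f$ and $f'$ at levels $0,\dots,j$. By \eqref{eqn:Hj} it ranges over at most $\exp(Cn\eps^22^{j(1-\kappa)})$ functions. Note also that $n\eps^2\ge1$.

Define
\[
 \Delta(f)=\max_{\tau\in\sS}\Big|\int\tau f-\frac1n\sum_{i=1}^n\tau(X_i)\Big|.
\]
If the sample is drawn from $f\in\sP_G^\loc$, the maximal inequality at each level gives
\[
 \E\Delta(f)\le C\sum_{j=0}^J\big(\eps2^{-j\kappa/2}+\eps^22^{j(1-\kappa)}\big)\le C\eps,
\]
where we used $2^j\eps\le2$. If the sample is drawn from another density $p$, couple each observation with a draw from $f$ so that they differ with probability $\|p-f\|_1/2$. Since $|\tau|\le1$, we get
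\begin{equation}\label{eqn:dev}
 \E\Delta(f)\le\|p-f\|_1+C\eps.
\end{equation}

\emph{Selection.} Let $\sN\subset\sP_G^\loc$ be a finite $\eps$-net in $L^1$, and let $V_n$ minimize $\Delta$ over $\sN$. For any $f\in\sN$, \eqref{eqn:norming} gives
\[
 \|V_n-f\|_1\le\Delta(V_n)+\Delta(f)+C\eps\le2\Delta(f)+C\eps.
\]
By \eqref{eqn:dev}, $\E\|V_n-p\|_1\le3\|p-f\|_1+C\eps$. Minimizing over $f\in\sN$ completes the proof.
\end{proof}

\subsection{Lower Bound: Cliques and Codes}
The first bound is the classical one on a single clique, as in \cite{vta2}.

\begin{lem}\label{lem:clique}
For every $G$ there is $c>0$ such that $R_n(\sP_G^\glo)\ge cn^{-\beta/(2\beta+\omega)}$ for all $n$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Let $D$ be a largest clique. A density that depends only on $x_D$ is globally Markov. Let $\varphi\ne0$ be smooth, with integral zero and compact support in $(0,1)^\omega$. Put $b=\lceil n^{1/(2\beta+\omega)}\rceil$, $f_0=1$ and
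\[
 h_j(x)=c_1b^{-\beta}\varphi(bx_D-j),\qquad j\in\{0,\dots,b-1\}^\omega.
\]
For a small constant $c_1$ the hypotheses of Lemma~\ref{lem:assouad} hold. It gives a lower bound of order $b^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Combine Lemma~\ref{lem:clique} with Theorem~\ref{thm:upper} for $s=2+\omega/\beta$. If $G$ is unknown, use half of the sample to compute the estimator for every graph on $[d]$ that satisfies the hypothesis. Use the other half to select among these at most $2^{d^2}$ densities. This multiplies the risk bound by a constant and adds $O(d/\sqrt n)$.
\end{proof}

Call a linear code indexed by the vertices of $G$ \emph{connected} if the support of every nonzero word induces a connected subgraph.

\begin{lem}\label{lem:code}
Let $W\subset\prod_i[q_i]$ have at least two words. Put $Q=\prod_iq_i$, $q=\max_iq_i$ and
\[
 s_W=\frac{\log Q+\beta\log q}{\log(Q/|W|)+\beta\log q}.
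\]
\begin{enumerate}
\item[(a)] If $G$ has no isolated vertex and $W$ is a storage code, then $\sigma^\loc(G)\ge s_W$.
\item[(b)] If $G$ is connected and $W$ is a connected linear code over a field with $q$ elements, then $\sigma^\glo(G)\ge s_W$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Add a new letter $*$ to each alphabet, and also write $*$ for the word $(*,\dots,*)$. Let $\psi$ be a smooth density with compact support in $(0,1)$. Define
\[
 \psi_{i,*}(t)=2\psi(2t),\qquad\psi_{i,a}(t)=2q_i\,\psi(2q_it-q_i-a+1)\quad\text{for }a\in[q_i].
\]
For each $i$ these densities have disjoint supports. Let $\Psi_w(x)=\prod_i\psi_{i,w_i}(x_i)$, and let $p$ be any mixture of the $\Psi_w$ over $w\in W\cup\{*\}$.

In case (a), fix $x_{N(i)}$. The words that contribute to $p$ agree on the nonempty set $N(i)$, so they agree at $i$. Thus $p$ has the form \eqref{eqn:rankone}.

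In case (b), let $D$ separate $A$ from $B$. By enlarging $A$ and $B$ we may assume that they partition the complement of $D$ and have no edge between them. Fix $x_D$. The contributing words agree on $D$. Any two of them differ on a connected set, so they agree on all of $A$ or on all of $B$. If every two members of a set of pairs share a coordinate, then all members share the first coordinate or all share the second. So the contributing words all agree on $A$ or all agree on $B$. In both cases $p$ is a function of $x_A$ times a function of $x_B$. Thus $p$ is globally Markov.

Put $\alpha=1/(8Qq^\beta)$. If each $w\in W$ has weight at most $2\alpha$, then the derivatives of order $j\le\ell$ of the sum over $W$ are bounded by $C(d,\beta)q^{j-\beta}$. Interpolating between orders $\ell-1$ and $\ell$ shows that $p$ lies in a H\"older ball whose radius $L_0$ depends only on $d$ and $\beta$. Take $L\ge L_0$ and
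\[
 f_0=(1-\alpha|W|)\Psi_*+\alpha\sum_{w\in W}\Psi_w.
\]
Choose $\lfloor|W|/2\rfloor$ disjoint pairs of words. For each pair let $h=\alpha(\Psi_w-\Psi_{w'})$, so that $\|h\|_1=\int h^2/f_0=2\alpha$. Lemma~\ref{lem:assouad} gives, for the relevant class,
\[
 R_n\ge\frac{|W|}{48\,Qq^\beta}\qquad\text{whenever }n\le Qq^\beta.
\]

Now apply this argument to $W^k$, viewed as a code with alphabet sizes $q_i^k$. In case (a) it is again a storage code. In case (b) two of its words differ on a union of supports of words of $W$. Such a union is connected, because any two supports either intersect or together form the support of a sum. So for $n=\lfloor(Qq^\beta)^k\rfloor$ the risk is at least $(|W|/(Qq^\beta))^k/48$. Letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Theorem~\ref{thm:upper} gives the upper bound, and Lemma~\ref{lem:clique} gives the lower bound $2+\omega/\beta$. Since $G$ has an edge, $g\ge2$. Take a storage code whose ratio $g_W$ in \eqref{eqn:g} exceeds one, so that $|W|\ge2$. Each letter is determined by the others, so $q\le Q/|W|$. Hence $s_W\ge(g_W+\beta)/(1+\beta)$. Apply Lemma~\ref{lem:code}(a) and let $g_W\to g$.

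A storage code on $mG$ becomes a storage code on $G$ when the copies of each vertex are merged. So $g(mG)\le g(G)$, and the same upper bound holds for $\sigma^\loc(mG)$. The product of $m$ copies of $W$ is a storage code on $mG$. For it Lemma~\ref{lem:code}(a) gives
\[
 \sigma^\loc(mG)\ge\frac{m\log Q+\beta\log q}{m\log(Q/|W|)+\beta\log q},
\]
which tends to $g_W$. Together with Lemma~\ref{lem:clique} this identifies the limit.
\end{proof}

\subsection{Lower Bound: Triangle-Free Graphs}
The \emph{rate} of a linear code is its dimension divided by its length. The tensor product of linear codes consists of the arrays whose lines in each direction belong to the corresponding code. Its rate is the product of the rates. Let $\Par_k$ be the code of length $k$ whose words sum to zero. It has rate $1-1/k$, and each nonzero word has at least two nonzero entries.

\begin{prop}\label{prop:construction}
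For every integer $r\ge2$ and every $0<\eta<1/2$, there is a triangle-free $r$-colorable graph with at least $1/\eta$ vertices that carries a connected linear code of rate at least $(1-\eta)^3(1-1/r)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Let $B_t$ be the graph on $\{0,1\}^t$ that joins points at Hamming distance greater than $2t/3$. It is triangle-free, because the three distances among three points sum to at most $2t$. Fix a multiple $t$ of 3 so large that
\[
 4t\exp(-t/18)\le\eta,\qquad(4r+2t)2^{-t}\le\eta/4.
\]
All codes are over a prime field $\F$ with $|\F|>t$, chosen in Step 3. The graphs do not depend on $\F$.

\emph{Step 1: supports without isolated vertices.} This step follows the method of \cite{gh}. Let $G_0$ be the subgraph of $B_t$ induced by the vectors of even weight. Consider the matrix over $\F$, indexed by the vertices of $G_0$, with entries
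\[
 \prod_{j=1}^{t/3}\big(\operatorname{dist}(u,u')-2j\big).
\]
Its diagonal entries are nonzero, and it vanishes at distinct nonadjacent pairs. Each row is a polynomial of degree at most $t/3$ in the bits of $u'$. So its rank is at most $\sum_{j\le t/3}\binom tj\le2^t\exp(-t/18)$. Its kernel $W_0$ has rate at least $1-2\exp(-t/18)$. Every vertex in the support of a word of $W_0$ has a neighbor in that support.

\emph{Step 2: supports that meet most independent sets.} Let $G_1$ have vertices $(u,c)\in V(G_0)^{2t}\times[r]$, and call $c$ the \emph{color}. Join $(u,c)$ and $(u',c')$ \emph{in direction $j$} if $c\ne c'$, the tuples $u,u'$ differ only in entry $j$, and those entries are adjacent in $G_0$. A triangle would have all its edges in one direction and would give a triangle in $G_0$. So $G_1$ is triangle-free. The code
\[
 W_1=W_0^{\otimes2t}\otimes\Par_r
\]
has rate at least $(1-\eta)(1-1/r)$.

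Call a nonempty set $U\subset V(G_1)$ \emph{closed} if each of its vertices has a neighbor in $U$ in every direction. The support of a nonzero word of $W_1$ is closed. To find a neighbor in direction $j$, first change the $j$th entry using the property of $W_0$, and then change the color using that of $\Par_r$.

Choose a prime $P$ between $2^t$ and $2^{t+1}$, and identify $V(G_0)$ with a subset of $\F_P$. For $\lambda\in\Lambda=\F_P^{2t+1}$ define
\[
 I_\lambda=\Big\{(u,c):\lambda_0+\sum_{j=1}^{2t}\lambda_ju_j=0\Big\}
\]
if $\lambda_1,\dots,\lambda_{2t}$ are all nonzero, and $I_\lambda=\emptyset$ otherwise. Each $I_\lambda$ is independent in $G_1$. We claim that for every closed $U$,
\begin{equation}\label{eqn:hit}
 U\cap I_\lambda\text{ contains two different colors for all but at most }\eta|\Lambda|/4\text{ values of }\lambda.
\end{equation}

To see this, fix a starting vertex in $U$, and fix a neighbor in $U$ for each vertex of $U$ and each direction. For $J\subset[2t]$, walk from the starting vertex along the directions in $J$ in increasing order. The tuple $u$ changes exactly in the entries in $J$, so the $2^{2t}$ endpoints have distinct tuples. For $J\subset[2t-1]$, the endpoints for $J$ and $J\cup\{2t\}$ have different colors. So for each color $c$, at least $2^{2t-1}$ endpoints have a color other than $c$.

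For uniform $\lambda$, the events that these endpoints satisfy the linear equation are pairwise independent, and each has probability $1/P$. By Chebyshev's inequality, the probability that none occurs is at most $P/2^{2t-1}\le4\cdot2^{-t}$. A union bound over the $r$ colors and the $2t$ events $\lambda_j=0$ proves \eqref{eqn:hit}.

\emph{Step 3: the graph and the code.} Put $M=|\Lambda|\,2^{|V(G_1)|}$ and $\zeta=\eta^2/(2M^2)$. By concentration of measure on the cube, for large $t'$ any two subsets of $\{0,1\}^{t'}$ of density at least $\zeta$ contain points at distance less than $t'/3$. Applying this to one set and the antipode of the other shows that any two such sets are joined by an edge of $B_{t'}$. Fix such a $t'$.

Let $\sA=\Lambda\times\{0,1\}^{t'}$. For $a\in\sA$ write $a=(\lambda_a,y_a)$ and $I_a=I_{\lambda_a}$. Put $K=\lceil1/\eta\rceil$. The graph $G$ has vertices $(x,a,j)\in V(G_1)\times\sA\times[K]$, and we call $j$ the \emph{layer}. Two vertices $(x,a,j)$ and $(x',a',j')$ are joined in two cases.
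\begin{itemize}
\item \emph{Inner edge:} $j=j'$, and $x,x'$ are adjacent in $G_1$.
\item \emph{Cross edge:} $j\ne j'$, the colors of $x$ and $x'$ differ, $x\in I_{a'}$, $x'\in I_a$, and $y_a,y_{a'}$ are adjacent in $B_{t'}$.
\end{itemize}
The colors give a proper $r$-coloring. A triangle within one layer would give a triangle in $G_1$. A triangle meeting exactly two layers would give an edge of $G_1$ inside some $I_a$. A triangle meeting three layers would give a triangle in $B_{t'}$. So $G$ is triangle-free.

Take $|\F|>|\sA|$, and let $W_2$ be a Reed--Solomon code indexed by $\sA$ with distance $\lceil\eta|\sA|\rceil$. Its rate is at least $1-\eta$. The code
\[
 W=W_1\otimes W_2\otimes\Par_K
\]
has the required rate.

\emph{Step 4: supports are connected.} Let $\Sigma$ be the support of a nonzero word of $W$. A \emph{piece} is a connected component of $\Sigma$ under the inner edges. Each piece lies in one layer, and $\Sigma$ meets at least two layers because of the factor $\Par_K$. So it suffices to find a cross edge between any two pieces $\Gamma,\Gamma'$ in different layers $j,j'$.

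Let $\Gamma_a=\{x:(x,a,j)\in\Gamma\}$ and $A=\{a:\Gamma_a\ne\emptyset\}$. Each nonempty $\Gamma_a$ is closed, by the factor $W_1$. To bound $|A|$, take $(x,a,j)\in\Gamma$ and a neighbor $\tilde x\in\Gamma_a$ of $x$. By the factor $W_2$, at least $\eta|\sA|$ values $\tilde a$ have $(\tilde x,\tilde a,j)\in\Sigma$. All these vertices are joined to $(x,a,j)$ by inner edges. Thus $|A|\ge\eta|\sA|$. Define $\Gamma'_{a'}$ and $A'$ in the same way.

Call $(a,a')\in A\times A'$ \emph{compatible} if both $\Gamma_a\cap I_{a'}$ and $\Gamma'_{a'}\cap I_a$ contain two different colors. By \eqref{eqn:hit}, the number of incompatible pairs is at most
\[
 \frac\eta4|\sA|\,(|A|+|A'|)\le\frac12|A||A'|.
\]
So at least $\eta^2|\sA|^2/2$ pairs are compatible. Compatibility depends only on $(\lambda_a,\Gamma_a)$ and $(\lambda_{a'},\Gamma'_{a'})$, and each of these takes at most $M$ values. Hence some product $A_*\times A'_*$ consists of compatible pairs and has at least $\zeta|\sA|^2$ elements.

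The sets $\{y_a:a\in A_*\}$ and $\{y_{a'}:a'\in A'_*\}$ then have density at least $\zeta$. So some compatible pair $(a,a')$ has $y_a$ adjacent to $y_{a'}$. Choose $x\in\Gamma_a\cap I_{a'}$ and $x'\in\Gamma'_{a'}\cap I_a$ of different colors. Then $(x,a,j)$ and $(x',a',j')$ are joined by a cross edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Theorem~\ref{thm:upper} and Lemma~\ref{lem:g} give $\sigma^\glo\le\sigma^\loc\le\max\{2+w/\beta,r\}$ for all the graphs in question. Lemma~\ref{lem:clique} shows that the complete graph on $w$ vertices has $\sigma^\glo\ge2+w/\beta$.

Take the graph and the code $W$ of Proposition~\ref{prop:construction}, and let $d$ be the number of vertices. All supports lie in one component $G'$, since otherwise a sum of two words would have disconnected support. Let $G'$ have $d'\le d$ vertices. Lemma~\ref{lem:code}(b) gives
\[
 \sigma^\glo(G')\ge\frac{d'+\beta}{d'-\dim W+\beta}\ge\frac{d+\beta}{d-\dim W+\beta}\ge\frac1{1-(1-\eta)^3(1-1/r)+\beta\eta}.
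\]
The right side tends to $r$ as $\eta\to0$, and $G'$ has $\omega\le2\le w$ and $\chi\le r$.
\end{proof}

\section{Finite Sample Theoretical Results}\label{app:finite}
Here we replace a whole color class at a time, which keeps the reduction tree small.

\begin{lem}\label{lem:blocks}
Let $G$ be $r$-colorable with $r\le d$. Let $T\le L$ be a Markov tensor on $[b]^d$, let $\delta>0$, and put $R=\lceil L/\delta\rceil$. There is a set $Z$ with $|Z|\le(dbR)^r$ such that every Markov tensor $T'$ with $\max_Z|T-T'|\le\delta$ satisfies
\[
 \int(T-T')_+\,d\mu\le3(2d)^r\delta.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We may assume that $m=\int T\,d\mu>0$. Let $\pi$ be the distribution proportional to $T$. Partition $[d]$ into nonempty independent sets $I_1,\dots,I_r$. When the coordinates outside $I_c$ are fixed, each coordinate in $I_c$ splits off as a factor by \eqref{eqn:rankone}. So every Markov tensor has rank one in the coordinates of $I_c$.

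For each $c$, take an infinite sequence of independent uniform pairs $(Y^c_j,U^c_j)\in[b]^{I_c}\times[0,L]$, independently over $c$. Grow a tree of depth $r$ from an independent root $X\sim\pi$. At a node $x$ of depth $c-1$, let $j$ be the first index with $U^c_j<T(Y^c_j,x_{-I_c})$. Let $y=(Y^c_j,x_{-I_c})$. For $i\in I_c$, let $y^{(i)}$ be $y$ with its $i$th coordinate restored to $x_i$. The children of $x$ are the points $y^{(i)}$ and $|I_c|-1$ copies of $y$. There are at most $(2d)^r$ leaves and at most $(2d)^r$ internal nodes.

This is rejection sampling from the conditional law of the block $I_c$, and that law is a product. So every node has distribution $\pi$. Every Markov tensor $T'$ satisfies the rank-one identity
\[
 T'(x)\,T'(y)^{|I_c|-1}=\prod_{i\in I_c}T'(y^{(i)}).
\]
By Lemma~\ref{lem:basic}(c), $e(X)$ is at most the sum of $e$ over the leaves.

Say that the tree \emph{fails} if some node uses an index $j>R$. Let $\bar T$ be the average of $T$ over the coordinates in $I_c$. A given node of depth $c-1$ uses such an index with probability
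\[
 \frac1m\int\bar T\,(1-\bar T/L)^R\,d\mu\le\frac L{mR}\le\frac\delta m.
\]

Let $Z$ be the set of points whose block $I_c$ differs from one of $Y^c_1,\dots,Y^c_R$ in at most one coordinate, for every $c$. Then $|Z|\le(dbR)^r$. If the tree does not fail, all its leaves lie in $Z$. By Lemma~\ref{lem:basic}(b), every $T'$ as in the statement satisfies
\[
 e(X)\le\mathbf 1\{\text{the tree fails}\}+\sum_{\text{leaves }z}\frac{2\delta}{T(z)}.
\]
The right side does not depend on $T'$. Since $\E[1/T(z)]\le1/m$, its expectation is at most $3(2d)^r\delta/m$. Fix the sequences so that its expectation over $X$ obeys the same bound. Finally, $\int(T-T')_+\,d\mu\le m\,\E e(X)$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $b=\lceil L\sqrt d/\eps\rceil$ and $\delta=\eps(2d)^{-r}$. For $f\in\sP$, let $T_f$ be the tensor of its values at the centers of the $b^d$ bins. On each bin, $f$ is within $\eps/2$ of its central value. Label $f$ by an $r$-colorable graph to which it is locally Markov, the set $Z$ of Lemma~\ref{lem:blocks}, and the integers $\lfloor T_f(z)/\delta\rfloor$ for $z\in Z$.

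If $f,f'$ have the same label, applying the lemma in both directions gives
\[
 \|f-f'\|_1\le\eps+\int|T_f-T_{f'}|\,d\mu\le7\eps.
\]
So one density for each label forms a $7\eps$-net of $\sP$. We have $dbR\le(2d)^{r+2}(L/\eps)^2$. The logarithm of the number of labels is therefore at most
\[
 d^2+(dbR)^r\log\big(1+b^d(R+1)\big)\le C\,(2d)^{(r+1)^2}(L/\eps)^{2r}\log(2dL/\eps).
\]
Apply the selection bound to the net. The approximation term contributes $3\inf_{f\in\sP}\|p-f\|_1+21\eps$. For the stated $n$, the remaining term is at most $\eps$.
\end{proof}

\end{document}
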